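# Normality-preserving selection by infinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carton and Vandehey proved that non-oblivious selection by a language recognized by a finite group preserves normality. We replace the finite group by any group on which the letters generate an irreducible random walk of zero entropy, and we give a necessary and sufficient condition for preservation. This covers all finitely generated groups of subexponential growth. For walks of zero speed the condition is purely combinatorial. For an arbitrary group, we show that all syndetic accepting sets preserve normality if and only if the walk is recurrent.

## 1. Introduction

Let $A$ be an alphabet with $b\ge2$ letters. A sequence $x\in A^{\mathbb N}$ is *normal* if every word $w$ occurs in it with frequency $b^{-|w|}$. Given $L\subseteq A^*$, *oblivious* selection keeps $x_n$ when $x_1\cdots x_{n-1}\in L$. *Non-oblivious* selection keeps $x_n$ when $x_1\cdots x_n\in L$. A rule *preserves normality* if its output is infinite and normal for every normal input.

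### Previous results

Carton and Vandehey [CV] proved that non-oblivious selection preserves normality when $L=\phi^{-1}(F)$ is nonempty and $\phi$ is a morphism onto a **finite** group. Preservation is decidable for deterministic finite transducers (Carton–Orduna [CO]). Carton [Ca] treats unambiguous transducers and reproves the group theorem. To my knowledge, all previous general results on non-oblivious prefix selection concern finite-state rules.

For oblivious selection, Agafonov's theorem [Ag] covers regular languages. It has been extended to certain non-regular rules [KW, WK] and to probabilistic automata [BGP], but it fails for one-counter languages [MR].

For rules that ignore the input there is an exact answer. By Weiss [We] and Kamae [Ka], a set of positions of positive lower density preserves normality if and only if it is *completely deterministic*, meaning that all limit processes of its indicator have zero entropy. The extension to amenable semigroups in [BDV] also concerns input-independent selection.

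### New results

Let $\phi:A^*\to G$ be a monoid morphism into a group generated by $\phi(A)$. Let $F\subseteq G$ be arbitrary and put $L=\phi^{-1}(F)$. For independent uniform letters $X_i$, the *random walk* of $\phi$ is $W_n=\phi(X_1\cdots X_n)$. Its Avez entropy is
$$h(\phi)=\lim_n H_n/n,\qquad H_n=H(W_n).$$
This vanishes whenever $G$ has subexponential growth. It also vanishes for some walks on groups of exponential growth, such as symmetric walks on the lamplighter group [KV].

The *trace* of $x$ is $\tau_n(x)=1_F(\phi(x_1\cdots x_n))$. A *limit process* of a sequence is a stationary process whose law is a limit point of the empirical distributions of its shifts. We call $F$

- *frequent* if $\{n:\tau_n(x)=1\}$ has positive lower density for every normal $x$;
- *deterministic* if, for every normal $x$, every limit process of $(x_n,\tau_n(x))_n$ has entropy $\log b$. In other words, the trace adds no entropy to the input.

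**Theorem 1.** *Suppose that $h(\phi)=0$, and that $\phi$ is onto or $F$ is frequent. The following are equivalent.*

- **(N)** *Non-oblivious selection by $L$ preserves normality.*
- **(O)** *Oblivious selection by $L$ preserves normality.*
- **(D)** *$F$ is frequent and deterministic.*

*If $\phi$ is onto, each of (N) and (O) implies (D) without any assumption on $h(\phi)$.*

For finite $G$ this gives the theorem of [CV]. For $G=\mathbb Z$ and $\phi(u)=|u|$ it is the Kamae–Weiss characterization. The implication (D)⇒(N) can fail when $h(\phi)>0$ (Section 7).

Often (D) can be stated without mentioning normal sequences. Call $F$ *syndetic* if there is a finite $\Lambda\subseteq G$ with $g\Lambda\cap F\ne\emptyset$ for all $g$. For $u\in A^n$ put
$$p_F(u)=\#\big\{\big(1_F(g\,\phi(u_1\cdots u_i))\big)_{i=1}^n:g\in G\big\},\qquad
\eta(F)=\lim_n\tfrac1n\,\mathbb E\log p_F(X_1\cdots X_n).$$
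The limit exists because $p_F(uv)\le p_F(u)p_F(v)$. If $\phi$ is onto, let $|g|$ be the least length of a word with image $g$. The walk has *zero speed* if $\mathbb E|W_n|=o(n)$.

**Theorem 2.** *If $\phi$ is onto and the walk has zero speed, then each of (N) and (O) holds if and only if $F$ is syndetic and $\eta(F)=0$.*

**Theorem 3.** *Let $\phi$ be onto an arbitrary group. Then (N) holds for every syndetic $F$ if and only if the walk is recurrent. In that case, (N) holds exactly for the syndetic sets. The same is true of (O).*

For example, read the letters as the $2d$ unit steps of $\mathbb Z^d$, and keep the steps that land in $F$. For $d\le2$ every syndetic $F$ preserves normality, even a noncomputable one. For $d\ge3$ some syndetic $F$ does not.

The main difficulty, absent from the Kamae–Weiss theorem, is that changing the input changes the selected positions. We handle it by replacing blocks of the input with other blocks having the same image in $G$.

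## 2. Limit measures

Let $\sigma$ be the shift and $\lambda$ the uniform Bernoulli measure on $A^{\mathbb Z}$. The group acts on $\{0,1\}^G$ by $(y\cdot g)(g')=y(gg')$. Define a homeomorphism of $Z=A^{\mathbb Z}\times\{0,1\}^G$ by
$$T(x,y)=(\sigma x,\;y\cdot\phi(x_1)).$$
Write $(X,Y)$ for the coordinates on $Z$. For $n\in\mathbb Z$ put
$$W_0=e,\qquad W_n=W_{n-1}\phi(X_n),\qquad S_n=Y(W_n).$$
The *selection indicator* is $s_n=S_n$ in the non-oblivious mode and $s_n=S_{n-1}$ in the oblivious mode. Let $\mathrm{out}_N$ be the word selected at times $1,\dots,N$.

Extend a normal sequence $x$ arbitrarily to the left. Let $\mathcal M(x)$ be the set of limit points of $\frac1N\sum_{n<N}\delta_{T^n(x,1_F)}$, and let $\mathcal M$ be the union of these sets over all normal $x$. Every $m\in\mathcal M$ is $T$-invariant and has $X$-marginal $\lambda$.

For jointly stationary finite-valued processes, write $h(\xi\mid\zeta)=h(\xi,\zeta)-h(\zeta)$. Thus $F$ is deterministic exactly when $h_m(S\mid X)=0$ for all $m\in\mathcal M$. We use two standard facts (see [Do] for background).

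- $h(\xi\mid\zeta)=H(\xi_0\mid\xi_{<0},(\zeta_n)_{n\in\mathbb Z})$.
- The finite-valued functions $f$ with $h_m((f\circ T^n)_n\mid X)=0$ are exactly those measurable for an invariant $\sigma$-algebra $\Pi$, the relative Pinsker algebra. It contains the events determined by $X$ and all invariant sets.

### Fairness

Let $I$ be the invariant event that infinitely many positive times and infinitely many negative times are selected. By Poincaré recurrence, $s\equiv0$ almost surely off $I$. Given $s_0=1$, the output, indexed with $X_0$ at position $0$, is a two-sided stationary process, because the first-return map preserves the conditioned measure.

Call $m$ *fair* if this process has law $\lambda$, or if $m(s_0=1)=0$.

For a nonempty word $w$, let $|z|_w$ count its occurrences in a word $z$, and put
$$\operatorname{disc}_w(z)=|z|_w-b^{-|w|}|z|.$$
Let $E_w$ be the event that $s_0=1$ and the last $|w|$ letters selected at times $\le0$ spell $w$. Put $f_w=1_{E_w}-b^{-|w|}s_0$. Then $m$ is fair if and only if $\int f_w\,dm=0$ for all $w$. Moreover,
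$$\operatorname{disc}_w(\mathrm{out}_N)=\sum_{n=1}^N f_w\circ T^n+O(|w|).\tag{1}$$

**Lemma 4.** *Let $x$ be normal.*

*(a) If its output is normal, every $m\in\mathcal M(x)$ is fair. The converse holds if the selected positions have positive lower density.*

*(b) A measure $m\in\mathcal M$ is fair if $X_0$ is independent of $(X_{>0},s_{\ge0})$, or if $X_0$ is independent of $(X_{<0},s_{\le0})$.*

*Proof.* (a) Consider the clopen set where $s_0=1$ and fewer than $|w|$ times in $(-r,0]$ are selected. Every orbit visits it at most $|w|$ times in any $r$ consecutive steps. Outside this set, $f_w$ is continuous. Letting $r\to\infty$ and using (1), we obtain
$$\operatorname{disc}_w(\mathrm{out}_{N_i})/N_i\to\int f_w\,dm$$
whenever the empirical measures converge to $m$ along $N_i$. So all $m\in\mathcal M(x)$ are fair exactly when $\operatorname{disc}_w(\mathrm{out}_N)=o(N)$ for all $w$. Both assertions follow.

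(b) In the first case, $X_n$ is uniform given the $\sigma$-algebra $\mathcal F_n$ generated by $(X_{>n},s_{\ge n})$. On $\{s_0=1\}$, list the selected nonpositive times as $0=t_1>t_2>\cdots$. The event
$$\{s_0=1,\ t_j=n,\ X_{t_1}=a_1,\dots,X_{t_{j-1}}=a_{j-1}\}$$
belongs to $\mathcal F_n$. Summing over $n$ shows that $X_{t_j}$ is uniform given $X_{t_1},\dots,X_{t_{j-1}}$. The second case is symmetric. ∎

### Rerouting

A point is *generic* for a measure if its empirical measures converge to it, and *quasi-generic* if they do so along a subsequence. We use the following case of a theorem of Downarowicz and Weiss, which extends a theorem of Kamae.

**Lifting theorem** [DW, Theorem 1.3]. *Let $T$ be a homeomorphism of a compact metric space $Z$, and let $\Sigma$ be a full shift on a finite alphabet. Let $\xi$ be an invariant measure on $Z\times\Sigma$ whose second marginal is ergodic. If $z$ is quasi-generic for the first marginal, there is a point $\omega$, generic for the second marginal, such that $(z,\omega)$ is quasi-generic for $\xi$.*

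Let $(X,Y)$ have law $m\in\mathcal M$. A *$K$-rerouting* is a random sequence $X'$, defined jointly with $(X,Y)$, such that:

1. the law of $((X,Y),X')$ is invariant under $T^K\times\sigma^K$;
2. $X'$ has law $\lambda$;
3. $\phi(X'_{jK+1}\cdots X'_{jK+K})=\phi(X_{jK+1}\cdots X_{jK+K})$ for all $j$.

The law $m'$ of $(X',Y)$ is then $T^K$-invariant.

**Lemma 5.** *The measure $\overline{m'}=\frac1K\sum_{i=0}^{K-1}T^im'$ belongs to $\mathcal M$.*

*Proof.* Say $m\in\mathcal M(x)$. Let $c$ be the indicator of $K\mathbb Z$. Let $\xi$ be the average of the images of the law of $((X,Y),X',c)$ under $(T\times\sigma\times\sigma)^i$, $0\le i<K$. Its marginal on $Z$ is $m$. Its other marginal is the product of $\lambda$ with a periodic orbit measure, which is ergodic. The lifting theorem gives $(x',c')$, with $x'$ normal, such that $((x,1_F),x',c')$ generates $\xi$ along a sequence $N_i$.

Call $(n,n+K]$ *valid* if $c'_n\cdots c'_{n+K-1}=10^{K-1}$ and the words carried by $x$ and $x'$ on this interval have the same image under $\phi$. Valid intervals are disjoint, and validity is a clopen condition of $\xi$-measure $1/K$. So valid intervals cover all but $e_i=o(N_i)$ positions of $[1,N_i]$. After passing to a subsequence, choose $M_i$ with
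$$e_i+N_{i-1}=o(M_i),\qquad M_i=o(N_i).$$
Obtain $x''$ from $x$ by copying $x'$ on every valid interval contained in some $(M_i,N_i]$.

The sequence equal to $x'$ on $\bigcup_i(M_i,N_i]$ and to $x$ elsewhere is normal, since it switches between two normal sequences at times growing at least geometrically. It differs from $x''$ in at most $e_i+2K=o(M_i)$ positions of $(M_i,N_i]$, hence on a set of density zero. So $x''$ is normal.

At the left endpoint $n$ of each copied interval, $\phi(x''_1\cdots x''_n)=\phi(x_1\cdots x_n)$. Also, $x''$ and $x'$ agree at all but $o(N_i)$ positions of $[1,N_i]$. Therefore the empirical distribution of $T^n(x'',1_F)$ over these endpoints $n\le N_i$ converges to $m'$. The full empirical distribution along $N_i$ converges to $\overline{m'}$. ∎

## 3. Determinism implies fairness

**Proposition 6.** *If $h(\phi)=0$ and $F$ is deterministic, every $m\in\mathcal M$ is fair in both modes.*

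*Proof.* Fix $K$ and let $\Gamma_j=\phi(X_{jK+1}\cdots X_{jK+K})$. For $u\in A^K$ put
$$t_j(u)=\big(Y(W_{jK}\,\phi(u_1\cdots u_i))\big)_{i=0}^K.$$
Let $R_j$ consist of $\Gamma_j$ and the family $(t_j(u))_{\phi(u)=\Gamma_j}$. It records the trace along every route of length $K$ between the endpoints of block $j$. We claim that
$$h(R)=H_K.\tag{2}$$

Given $(X,Y)$, choose words $B_j\in A^K$ independently and uniformly subject to $\phi(B_j)=\Gamma_j$. Let $\pi$ be a permutation of $A^K$ whose cycles are the fibres of $\phi|_{A^K}$. For each $i$, the concatenation of the words $\pi^iB_j$ is a $K$-rerouting. Let $m'$ be the corresponding law.

By Lemma 5 and determinism, $(X,S)$ has entropy $\log b$ under $\overline{m'}$. By concavity, the entropy of its first $n$ terms under $m'$ is at most their entropy under $\overline{m'}$ plus $O(K)$. Hence the process $(t_j(\pi^iB_j))_j$ has zero entropy relative to $B$.

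The variable $R_j$ is a function of $B_j$ and the finitely many variables $t_j(\pi^iB_j)$, $0\le i<b^K$. Thus $h(R\mid B)=0$. The vectors $R_{[0,n)}$ and $B_{[0,n)}$ both determine $\Gamma_{[0,n)}$ and are conditionally independent given it. So $h(R\mid\Gamma)=h(R\mid B)=0$, which proves (2).

For $jK\le i\le(j+1)K$, the bit $S_i$ is determined by $R_j$ and the suffix $X_{i+1}\cdots X_{(j+1)K}$. Indeed, by cancellation in $G$, all routes with image $\Gamma_j$ and this suffix are at the same group element at time $i$. The chain rule, applied from right to left, now gives
$$nK\log b=H(X_{[1,nK]})\le H(R_{[0,n)})+\sum_{i=1}^{nK}H\big(X_i\mid X_{(i,nK]},S_{[i,nK]}\big).$$
Divide by $nK$ and let $n\to\infty$. By (2) and stationarity,
$$\log b\le H_K/K+H(X_0\mid X_{>0},S_{\ge0}).$$
Letting $K\to\infty$ shows that $X_0$ is independent of $(X_{>0},S_{\ge0})$.

The bit $S_i$ is also determined by $R_j$ and the prefix $X_{jK+1}\cdots X_i$. The chain rule from left to right shows in the same way that $X_0$ is independent of $(X_{<0},S_{<0})$. Lemma 4(b) applies in both modes. ∎

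## 4. Fairness implies determinism

**Proposition 7.** *Suppose that $h(\phi)=0$ or that $\phi$ is onto. Fix one of the two modes. If every $m\in\mathcal M$ is fair, then $F$ is deterministic.*

We show that the effect of a local rerouting on word counts is $\Pi$-measurable. We then recover the selected positions from these effects.

### Local reroutings exist

**Lemma 8.** *Suppose that $h(\phi)=0$ or that $\phi$ is onto. For $\lambda$-almost every $x$ and every $t$, there are $k$ and $v\in A^k$ with*
$$\phi(v)=\phi(x_{t-k+1}\cdots x_t),\qquad v_k\ne x_t.$$
*The mirror statement holds for blocks starting at $t$ and their first letters.*

*Proof.* By stationarity we may take $t=0$.

Suppose that $h(\phi)=0$. The pairs $(X_k,W_k)$ and $(X_k,W_{k-1})$ determine each other. This gives the standard identity (cf. [KV])
$$H(X_k\mid W_k)=\log b-(H_k-H_{k-1}).$$
Let $q_k$ be the probability that the fibre of $W_k$ in $A^k$ contains words with different last letters. The left side is at most $q_k\log b$. Averaging over $k$ gives $\sup_kq_k=1$, which proves the claim.

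Suppose that $\phi$ is onto. For each letter $a$ there is a word $r_a$ ending in $a$ with $\phi(r_a)=e$. Almost surely, $\cdots x_{-1}x_0$ has a suffix $r_ap$ with $a\ne x_0$. Take $v=pr_a$.

The mirror statements have the mirror proofs. ∎

### Their effects are deterministic

Fix distinct $u,v\in A^k$ with $\phi(u)=\phi(v)$, and a nonempty word $w$. Suppose that $(x,y)\in I$ and $x_1\cdots x_k\in\{u,v\}$. Exchanging $u$ and $v$ in this block changes no selection decision outside it. The two outputs therefore have the form $PUQ$ and $PVQ$. Here $U,V$ are the outputs of $u,v$, the word $P$ is left-infinite, and $Q$ is right-infinite.

Write $P_r$ for the suffix of $P$ of length $r$, and $Q_r$ for the prefix of $Q$ of length $r$. For $r\ge|w|$ define
$$\delta_w=|P_rUQ_r|_w-|P_rVQ_r|_w,\qquad
\Delta_{u,v,w}(x,y)=\delta_w-b^{-|w|}(|U|-|V|).\tag{3}$$
These numbers do not depend on $r$. At all other points of $Z$ put $\Delta_{u,v,w}=0$. This function takes finitely many values.

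Replacing a factor of length at most $k$ by another such factor changes $\operatorname{disc}_w$ by at most $C=2k+|w|$. In particular, $|\Delta_{u,v,w}|\le C$.

**Lemma 9.** *If all measures in $\mathcal M$ are fair, then $\Delta_{u,v,w}$ is $\Pi$-measurable for each $m\in\mathcal M$.*

*Proof.* Put $\Delta_n=\Delta_{u,v,w}\circ T^n$, and let $\mathcal G$ be generated by $X$ and $1_I$. Define
$$D_n=\Delta_n-\mathbb E[\Delta_n\mid\mathcal G,\Delta_{<n}],\qquad \kappa=\mathbb ED_0^2.$$
It suffices to prove $\kappa=0$. Then $\Delta$ has zero entropy relative to $(X,1_I)$, hence relative to $X$.

Fix $K>k$. Given $(X,Y)$, choose independent signs $\varepsilon_j\in\{\pm1\}$ with means $D_{jK}/(2C)$. The $D_n$ are martingale differences, so every nonempty product of distinct signs has conditional mean zero given $\mathcal G$. Thus the signs are independent and uniform, and they are independent of $\mathcal G$. On the other hand,
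$$\mathbb E[\varepsilon_j\Delta_{jK}]=\kappa/(2C).\tag{4}$$

Call the interval $(jK,jK+k]$ *site $j$*. It is *active* if $I$ holds and $X$ carries $u$ or $v$ there. Form $X^+$ by overwriting each active site with $u$ if $\varepsilon_j=1$, and with $v$ otherwise. Form $X^-$ by making the opposite choices.

Since $\lambda$ is ergodic, $X$ is independent of the invariant event $I$. It follows that $X^+$ and $X^-$ have law $\lambda$, and both are $K$-reroutings. Their averaged laws lie in $\mathcal M$ by Lemma 5, so they are fair. By (1),
$$\mathbb E\operatorname{disc}_w\big(\mathrm{out}_{nK}(X^\pm,Y)\big)=O(|w|).\tag{5}$$

Pass from $X^-$ to $X^+$ on $[1,nK]$ by changing sites $0,\dots,n-1$ one at a time. The selected positions in the gaps between sites never change. An inactive site contributes $0=\varepsilon_j\Delta_{jK}$ to the change in discrepancy. An active site contributes at most $C$ in absolute value. It contributes exactly $\varepsilon_j\Delta_{jK}$ if $j\ge1$ and each of its two adjacent gaps contains at least $|w|$ selected positions.

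Let $\beta_K$ be the probability that $I$ holds and a gap adjacent to site $0$ contains fewer than $|w|$ selected positions. By (4) and (5),
$$n\kappa/(2C)\le2C(n\beta_K+1)+O(|w|).$$
Hence $\kappa\le4C^2\beta_K$. The definition of $I$ gives $\beta_K\to0$ as $K\to\infty$, and $\kappa$ does not depend on $K$. So $\kappa=0$. ∎

### The effects determine the output

Call $z\in A^{\mathbb Z}$ *tame* if, for each $M$ and all large $r$, the words $z_{i+1}\cdots z_{i+r}$ with $|i|\le Mr$ are pairwise distinct. This property is invariant under shifts and reversal. It excludes eventual periodicity in either direction.

Under $\lambda$, two windows of length $r$ at different positions agree with probability $b^{-r}$, even if they overlap. By Borel–Cantelli, $\lambda$-almost every sequence is tame.

**Lemma 10.** *Consider four two-sided sequences*
$$z=PUQ,\quad z'=PVQ,\quad \tilde z=\tilde P\tilde U\tilde Q,\quad \tilde z'=\tilde P\tilde V\tilde Q,$$
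*with finite middle words, indexed so that $Q$ and $\tilde Q$ start at position $1$. Suppose that $U\ne V$ and that $z,\tilde z$ are tame. Suppose that the two pairs have the same number $\delta_w$ in (3) for all sufficiently long $w$. Then there is an integer $d$ such that*
$$z_i=\tilde z_{i+d}\quad\text{and}\quad z'_i=\tilde z'_{i+d}\qquad\text{for all }i.$$

*Proof.* Take two equal windows of large length $r$, each in $z$ or $z'$, at distance $O(r)$ from the origin. Superpose them and cut out the middle words. At most three pieces remain, and one has length at least $r/4$. In each window, this piece lies entirely in $P$ or entirely in $Q$. Tameness of $z$ gives:

(∗) *The two copies of this piece are the same stretch of $P$, or the same stretch of $Q$.*

Applied to two windows of $z'$, this shows that $z'$ is tame. Likewise $\tilde z'$ is tame.

Put $w_r=P_rUQ_r$. For large $r$, this word does not occur in $P_{3r}VQ_{3r}$. Indeed, in such an occurrence, (∗) would force the copy of $P_r$ to be the suffix of $P$, and the copy of $Q_r$ to be the prefix of $Q$. This would give $U=V$.

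Hence $\delta_{w_r}>0$, so $w_r$ occurs in $\tilde P_{3r}\tilde U\tilde Q_{3r}$. Let $d_r=O(r)$ be the displacement of this occurrence from the position of $w_r$ in $z$. Since $w_r$ is a factor of $w_{r+1}$, tameness of $\tilde z$ gives $d_r=d_{r+1}$ for large $r$. Therefore $z_i=\tilde z_{i+d}$ for some $d$ and all $i$.

Exchanging primed and unprimed sequences gives $z'_i=\tilde z'_{i+d'}$ for some $d'$. For large $i$,
$$\tilde z_{i+d}=z_i=z'_i=\tilde z_{i+d'}.$$
Since $\tilde z$ is not eventually periodic, $d=d'$. ∎

### Proof of Proposition 7

We first treat the non-oblivious mode. Fix $m\in\mathcal M$. By fairness, the output is tame almost everywhere on $I$. Choose a conull invariant Borel set on which this holds, the conclusion of Lemma 8 holds, and $s\equiv0$ off $I$. Put
$$\Psi=\big(X,\ 1_I,\ (\Delta_{u,v,w}\circ T^n)_{u,v,w,n}\big).$$
This countable family is $\Pi$-measurable by Lemma 9. We show that two points of our conull set with the same value of $\Psi$ have the same selection indicators. Disintegration over $\Psi$ then shows that $s_0$ is $\Pi$-measurable, so $h_m(S\mid X)=0$.

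Let the points be $(x,y)$ and $(x,\tilde y)$, with indicators $s$ and $\tilde s$. We may assume that both lie in $I$. For each time $t$, let $z^t$ and $\tilde z^t$ be their outputs, indexed so that the letters selected at times $\le t$ occupy the positions $\le0$.

Suppose that $s_t=1$. By Lemma 8, replace a block $u=x_{t-k+1}\cdots x_t$ by a block $v$ with the same image and a different last letter. Since $W_t$ is unchanged, the first point still selects time $t$. So $U$ and $V$ end in different letters.

When $b^{|w|}>2k$, the number $\delta_w$ is the integer nearest to $\Delta_{u,v,w}\circ T^{t-k}$. It is therefore the same for both points. Lemma 10 gives $d(t)$ with
$$z^t_i=\tilde z^t_{i+d(t)}\qquad\text{for all }i,\tag{6}$$
and the same shift relates the two modified outputs. The modification changes position $0$ of $z^t$, so it changes position $d(t)$ of $\tilde z^t$. It changes no positive position of $\tilde z^t$. Hence $d(t)\le0$.

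The two outputs are thus shifts of one another. As they are not periodic, (6) defines a unique $d(t)$ for every $t$. Using the symmetry between the two points, we have
$$d(t)-d(t-1)=s_t-\tilde s_t,\qquad s_t=1\Rightarrow d(t)\le0,\qquad \tilde s_t=1\Rightarrow d(t)\ge0.$$
If $d(t)>0$, then $s_t=0$ and $d(t-1)\ge d(t)>0$. By induction, $s_n=0$ for all $n\le t$, which contradicts $I$. The case $d(t)<0$ is excluded in the same way. So $d\equiv0$ and $s=\tilde s$.

In the oblivious mode, use a block starting at $t$ and change its first letter. Then $W_{t-1}$ is unchanged, so $U$ and $V$ begin with different letters. The same argument applies with left and right exchanged. ∎

## 5. Proof of Theorem 1

**Lemma 11.** *If $\phi$ is onto, each of (N) and (O) implies that $F$ is frequent.*

*Proof.* Suppose that the trace of a normal $x$ has lower density zero. If it has finitely many ones, the output is finite. Otherwise there are times $n_i\to\infty$ with $\tau_{n_i}(x)=1$ such that only $M_i=o(n_i)$ letters are selected up to time $n_i$. After passing to a subsequence, choose integers $a_i$ with
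$$M_i+n_{i-1}=o(a_i),\qquad a_i=o(n_i).$$

Fix a nonempty word $r$ with $\phi(r)=e$, and insert $r^{a_i}$ after $x_{n_i}$ for every $i$. The insertions have density zero, so the new sequence is normal. They do not affect which original letters are selected.

The $i$th insertion repeats a loop based in $F$. In either mode it outputs $q_i^{a_i}$ for a word $q_i$ with $1\le|q_i|\le|r|$. All the preceding output has length $o(a_i)$. But $q_i^{a_i}$ contains at most $|r|<b^{|r|}$ distinct words of length $|r|$. So the output is not normal. ∎

If $h(\phi)=0$, Proposition 6 and Lemma 4(a) show that (D) implies (N) and (O).

Conversely, either (N) or (O) makes every $m\in\mathcal M$ fair in the corresponding mode, by Lemma 4(a). If $h(\phi)=0$ or $\phi$ is onto, Proposition 7 shows that $F$ is deterministic. It is frequent by hypothesis or by Lemma 11. This proves Theorem 1. ∎

## 6. Proofs of Theorems 2 and 3

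Let $\Omega_F$ be the closure of $\{1_F\cdot g:g\in G\}$. Every $m\in\mathcal M$ is supported on $A^{\mathbb Z}\times\Omega_F$.

**Lemma 12.** *Suppose that $\phi$ is onto and the walk has zero speed. Let $m$ be any ergodic $T$-invariant measure on $A^{\mathbb Z}\times\Omega_F$ with $X$-marginal $\lambda$. Then there is a normal $x$ such that $(x_n,\tau_n(x))_n$ is generic for the law of $(X,S)$ under $m$.*

*Proof.* Let $(x^*,y^*)$ be generic for $m$, and put $u_n=x^*_1\cdots x^*_n$. Since $x^*$ is normal, its aligned blocks of length $k$ are equidistributed. Thus
$$\limsup_n|\phi(u_n)|/n\le\mathbb E|W_k|/k$$
for every $k$, and so $|\phi(u_n)|=o(n)$. Also $|g^{-1}|\le|g|\max_{a\in A}|\phi(a)^{-1}|$. Hence we can extend $u_n$ by $o(n)$ letters to a word $\ell_n$ with $\phi(\ell_n)=e$.

Since $y^*\in\Omega_F$, there is $g_n$ such that $1_F\cdot g_n$ and $y^*$ have the same trace along $u_n$. Put $g_0=e$ and choose words $c_n$ with $\phi(c_n)=g_{n-1}^{-1}g_n$. Set
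$$x=c_1\ell_1^{a_1}c_2\ell_2^{a_2}\cdots,\qquad a_n\ge n\,(|c_{n+1}|+|\ell_{n+1}|).$$
Every copy of $\ell_n$ is read starting from $g_n$. Apart from $o(N)$ positions, the first $N$ terms of $(x,\tau(x))$ consist of complete copies of the words $u_n$ with their $y^*$-traces. Each fixed $n$ contributes only finitely many copies. The block frequencies therefore converge to those of $m$. In particular, $x$ is normal. ∎

**Proof of Theorem 2.** At most $b^j$ elements have length $j$, so
$$H_n\le\log(n+1)+\mathbb E|W_n|\log b.$$
Thus $h(\phi)=0$ and Theorem 1 applies. It remains to prove two equivalences.

*$F$ is frequent if and only if it is syndetic.* Suppose that $\Lambda$ witnesses syndeticity. Choose a word $r$ such that every element of $\Lambda$ is the image of a nonempty prefix of $r$. Every occurrence of $r$ in the input produces a visit to $F$, so $F$ is frequent.

If $F$ is not syndetic, the zero configuration belongs to $\Omega_F$. Lemma 12, applied to $\lambda\times\delta_0$, shows that $F$ is not frequent.

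*$F$ is deterministic if and only if $\eta(F)=0$.* Every $m\in\mathcal M$ satisfies
$$H_m(S_{[1,n]}\mid X_{[1,n]})\le\mathbb E\log p_F(X_1\cdots X_n).\tag{7}$$
So $\eta(F)=0$ implies determinism, for any $\phi$.

For the converse we use Misiurewicz's argument for the variational principle. Define $\nu_n$ by taking $X$ with law $\lambda$ and then choosing $Y$ in the orbit of $1_F$ so that $S_{[1,n]}$ is uniform among its $p_F(X_1\cdots X_n)$ possible values. Put $m_n=\frac1n\sum_{i<n}T^i\nu_n$. For fixed $k$, subadditivity and concavity give
$$n\log b+\mathbb E\log p_F(X_1\cdots X_n)=H_{\nu_n}\big((X,S)_{[1,n]}\big)\le\frac nk\,H_{m_n}\big((X,S)_{[1,k]}\big)+O(k).$$
Any limit point $m$ of $(m_n)$ is invariant, is supported on $A^{\mathbb Z}\times\Omega_F$, has marginal $\lambda$, and satisfies $h_m(X,S)\ge\log b+\eta(F)$.

Since $\lambda$ is ergodic, almost all ergodic components of $m$ have marginal $\lambda$. If $\eta(F)>0$, one of these has $h(X,S)>\log b$. Lemma 12 then shows that $F$ is not deterministic. ∎

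**Proof of Theorem 3.** Let $\rho_n=\#\{W_0,\dots,W_n\}$. Counting last visits gives the classical identity
$$\mathbb E\rho_n=\sum_{i=0}^n\mathbb P(W_j\ne e\text{ for }1\le j\le i).$$
So $\mathbb E\rho_n/n$ tends to the probability of never returning to $e$.

Suppose that the walk is recurrent. Then $\mathbb E\rho_n=o(n)$. Erasing loops gives $|W_n|\le\rho_n$, so the speed is zero. Also $p_F(X_1\cdots X_n)\le2^{\rho_n}$, so $\eta(F)=0$ for every $F$. Theorem 2 gives the assertion.

Suppose that the walk is transient. Fix $\gamma\ne e$, take independent fair bits $(\zeta_g)_{g\in G}$, and put
$$F=\{g:\zeta_g=1\text{ or }\zeta_{g\gamma}=0\}.$$
This random set meets every pair $\{g,g\gamma\}$. The law $\nu$ of $1_F$ is $G$-invariant, so $\lambda\times\nu$ is $T$-invariant.

Among any $\rho$ group elements we can choose at least $\rho/3$ whose pairs $\{g,g\gamma\}$ are disjoint. Their indicators are independent, each with entropy $\theta=H(\frac14,\frac34)>0$. Consequently, under $\lambda\times\nu$,
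$$H(S_{[0,n]}\mid X)\ge\theta\,\mathbb E\rho_n/3,$$
and so $h(S\mid X)>0$.

Some ergodic component therefore has marginal $\lambda$, has $h(S\mid X)>0$, and is carried by sets meeting every pair $\{g,g\gamma\}$. A typical point $(x,1_F)$ of this component is generic for it. It provides a normal $x$ and a syndetic $F$ that is not deterministic. By the last assertion of Theorem 1, both (N) and (O) fail for this $F$. ∎

## 7. Examples and scope

**Digit sums.** Let $A=\{0,1\}$, and let $F\subseteq\mathbb N$ be completely deterministic with positive lower density. Standard examples are the squarefree numbers and the set of $k$ for which $\sqrt2\,k^2$ has fractional part below $1/2$. Then *keeping $x_n$ when $x_1+\dots+x_n\in F$ preserves normality*.

Here $G=\mathbb Z$, $\phi$ is the digit sum, and $h(\phi)=0$. By time $N$, a normal input has visited every positive integer up to $(\frac12+o(1))N$, so $F$ is frequent.

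Let $m\in\mathcal M$. The times with $x_n=1$ are the first visits to the successive integers. Hence the law $\nu$ of $Y$ given $X_0=1$ is a limit process of $1_F$, and it has zero entropy. The configuration $Y$ has not moved since the last time $t\le0$ with $X_t=1$, so its unconditional law is absolutely continuous with respect to $\nu$. It follows that $Y|_{[0,n]}$ lies in a set of $2^{o(n)}$ words with probability tending to $1$. This word and $X_{[1,n]}$ determine $S_{[1,n]}$. So $F$ is deterministic, and Theorem 1 applies.

**The entropy hypothesis cannot be dropped.** Let $A=\{a,a^{-1},c,c^{-1}\}$ map onto the free group on $a,c$. Let $F$ be the set of elements whose reduced word ends in $a$. It is syndetic, hence frequent.

The last letter of $gW_i$ labels the last edge of the geodesic from $g^{-1}$ to $W_i$ in the Cayley tree. For $i\le n$, these edges are determined by the vertex where the geodesics enter the subtree $\{W_0,\dots,W_n\}$ and by their entry edge, if any. Thus $p_F(u)\le5(|u|+1)$, and $F$ is deterministic by (7). However,
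$$\mathbb P(W_n\in F)\to\tfrac14,\qquad \mathbb P(X_n=a,\ W_n\in F)\to\tfrac3{16}.$$
So in the non-oblivious mode, $\mathbb E\operatorname{disc}_a(\mathrm{out}_N)/N\to\frac18$. Almost every input is normal, so bounded convergence shows that (N) fails.

For surjective morphisms of positive entropy, Theorem 1 therefore gives only a necessary condition. We do not claim a characterization in that case.
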